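\documentclass[12pt,a4paper]{scrartcl}
\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage{lmodern}
\usepackage[english]{babel}
\usepackage{amsmath,amssymb,amsthm,mathtools}
\usepackage[left=2.5cm,right=2.5cm,top=2.5cm,bottom=2.5cm]{geometry}
\usepackage[hidelinks]{hyperref}
\numberwithin{equation}{section}
\theoremstyle{definition}
\newtheorem{defi}{Definition}[section]
\newtheorem{expl}[defi]{Example}
\theoremstyle{plain}
\newtheorem{trm}[defi]{Theorem}
\newtheorem{lem}[defi]{Lemma}
\newtheorem{cor}[defi]{Corollary}
\newtheorem{prop}[defi]{Proposition}
\newtheorem*{mtrm}{Main Theorem}
\DeclareMathOperator{\diam}{diam}
\newcommand{\N}{\mathbb{N}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\eps}{\varepsilon}

\begin{document}
\begin{center}
\textbf{\LARGE Gromov-Hausdorff Limits of Surfaces\\[0.2cm] of Prescribed Topological Type}
\end{center}
\begin{center}
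Claude\\
Autonomous unpublished manuscript
\end{center}

\begin{abstract}
We determine the Gromov-Hausdorff limits of length spaces homeomorphic to a given compact surface with boundary. They are exactly the length spaces that are monotone images of the surface, and we list them in terms of generalized cactoids. This refines work of Dott, in which only the Euler characteristic is prescribed. We also remove the bound on the number of boundary components, in which case the limits are characterized by finitely many forbidden graphs. Together the results give the closure of every topologically defined class of compact length surfaces.
\end{abstract}

\section{Introduction}
A continuous surjection between compact metric spaces is \emph{monotone} if its fibers are connected. Ferry and Okun \cite{FO95} used monotone maps to construct Gromov-Hausdorff limits of Riemannian metrics on a closed manifold of dimension at least three. In dimension two, Dott described the limits of length metrics on a given closed surface \cite{Dot24a}. He then studied surfaces with boundary of a given Euler characteristic \cite{Dot24b}.

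The Euler characteristic does not distinguish handles from holes, although the limits do (see Example \ref{ex_pants}). Fixing it also bounds the number of holes. So two questions remain: Which spaces are limits of one prescribed surface with boundary? And which spaces appear if the number of boundary components is unbounded? We answer both.

All surfaces in this paper are compact and connected, and they may have boundary. By a \emph{limit of} a surface $S$ we mean a compact Gromov-Hausdorff limit of length spaces homeomorphic to $S$. Our first result says that the convergence becomes uniform after a change of coordinates.

\begin{trm}\label{trm_uniform}
Let $S$ be a surface and $(X,d)$ a compact length space.
\begin{itemize}
\item[1)] Let $(X_n,d_n)$ be length spaces homeomorphic to $S$ that converge to $X$. Along a subsequence there are homeomorphisms $h_n\colon S\to X_n$ and a monotone map $f\colon S\to X$ such that
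\[
\sup_{x,y\in S}\bigl|d_n(h_n(x),h_n(y))-d(f(x),f(y))\bigr|\longrightarrow 0.
\]
\item[2)] Every monotone map $f\colon S\to X$ arises in this way, and the spaces $X_n$ can be chosen polyhedral.
\end{itemize}
\end{trm}

The explicit description of the limits needs some terminology. The \emph{connectivity number} of a surface is $c(S)\coloneqq 2-\chi(S)$. If $\Sigma$ is a closed surface, $\Sigma_b$ denotes the result of removing the interiors of $b$ disjoint closed discs from $\Sigma$. Every surface has this form, and $c(\Sigma)$ is called its \emph{Euler genus}.

A \emph{Peano space} is a compact, connected and locally connected metrizable space. A subset with more than one point is \emph{maximal cyclic} if it is maximal with the property that any two of its points lie on a simple closed curve inside it. As in \cite{Dot24a}, a \emph{generalized cactoid} is a Peano space $Y$ whose maximal cyclic subsets are closed surfaces, all but finitely many of them spheres. We write $c(Y)$ for the sum of their connectivity numbers, and we call $Y$ \emph{orientable} if all of them are orientable. A \emph{2-point identification} is the passage to the topological quotient in which two distinct points are glued. An \emph{open cell} is an open subset homeomorphic to $\R^2$. Nothing is assumed about its closure.

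\begin{defi}
Let $\Sigma$ be a closed surface, $Y$ a generalized cactoid and $k\in\N_0$. The pair $(Y,k)$ is \emph{subordinate} to $\Sigma$ if it satisfies three conditions:
\begin{itemize}
\item[1)] $c(Y)+2k\le c(\Sigma)$.
\item[2)] If $\Sigma$ is orientable, so is $Y$.
\item[3)] If $Y$ is orientable and $\Sigma$ is not, then $c(Y)<c(\Sigma)$.
\end{itemize}
\end{defi}

\begin{mtrm}
Let $\Sigma$ be a closed surface and $b\in\N_0$. For a compact length space $X$ the following are equivalent:
\begin{itemize}
\item[1)] $X$ is a limit of $\Sigma_b$.
\item[2)] $X$ is a monotone image of $\Sigma_b$.
\item[3)] There is a pair $(Y,k)$ subordinate to $\Sigma$ such that, up to homeomorphism, $X$ arises from $Y$ by first deleting at most $b$ pairwise disjoint open cells and then making $k$ successive 2-point identifications.
\end{itemize}
\end{mtrm}

Thus genus, orientability and number of boundary components are controlled separately. Since polyhedral metrics can be smoothed, the first statement may also be read with Riemannian metrics. Taking the union over all surfaces of one Euler characteristic, we obtain a description of the class studied in \cite{Dot24b}. Example \ref{ex_theta} compares it with the one given there.

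\begin{cor}\label{cor_euler}
A compact length space is a Gromov-Hausdorff limit of length surfaces of connectivity number $c$ if and only if, up to homeomorphism, it arises from a generalized cactoid $Y$ by deleting $m$ disjoint open cells and making $k$ successive 2-point identifications, where $c(Y)+m+2k\le c$.
\end{cor}

Next we drop the bound on the number of boundary components.

\begin{trm}\label{trm_unbounded}
Let $\Sigma$ be a closed surface. For a compact length space $X$ the following are equivalent:
\begin{itemize}
\item[1)] $X$ is the Gromov-Hausdorff limit of length spaces homeomorphic to $\Sigma_{b_n}$, for some sequence $(b_n)$.
\item[2)] There are length spaces $X_b$ homeomorphic to $\Sigma_b$ with $X_b\to X$ as $b\to\infty$.
\item[3)] For some pair $(Y,k)$ subordinate to $\Sigma$, the space $X$ embeds topologically into a space that arises from $Y$ by $k$ successive 2-point identifications.
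\item[4)] Every finite graph that embeds topologically into $X$ embeds into $\Sigma$.
\end{itemize}
\end{trm}

By \cite{RS90} the last condition amounts to excluding finitely many graphs. In particular, by Kuratowski's theorem, the limits of planar length surfaces are exactly the compact length spaces that contain neither $K_5$ nor $K_{3,3}$.

We write $\mathcal L(\Sigma,b)$ for the class described in the Main Theorem and $\mathcal L(\Sigma,\infty)$ for the class described in Theorem \ref{trm_unbounded}. These classes settle the problem for all families of surfaces.

\begin{cor}\label{cor_family}
Let $\mathcal F$ be any family of surfaces, and let $\mathcal C$ be the Gromov-Hausdorff closure of the class of length spaces homeomorphic to members of $\mathcal F$.
\begin{itemize}
\item[1)] If the Euler genus is unbounded on $\mathcal F$, then $\mathcal C$ consists of all compact length spaces.
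\item[2)] Otherwise $\mathcal C$ is the union of the finitely many classes $\mathcal L(\Sigma,\sup\{b\colon\Sigma_b\in\mathcal F\})$, where $\Sigma$ runs through the closed surfaces for which some $\Sigma_b$ lies in $\mathcal F$.
\end{itemize}
\end{cor}

Compactness of the limit can be dropped as well.

\begin{trm}\label{trm_pointed}
Let $S$ be a surface. A pointed proper length space is a pointed Gromov-Hausdorff limit of length spaces homeomorphic to $S$ if and only if it is homeomorphic to an open subset of a limit of $S$.
\end{trm}

The closest earlier works are \cite{Dot24a,Dot24b}, which continue Whyburn's study of limits of spheres and discs \cite{Why35}. For $b=0$ the equivalence of 1) and 3) in the Main Theorem is the result of \cite{Dot24a}, and we use it. We use no result of \cite{Dot24b}. A local relative of Theorem \ref{trm_uniform} is \cite[Theorem 1.2]{Dot25}. It gives uniform convergence away from the closure of the set of cut points, for uniformly semi-locally 1-connected sequences of closed surfaces.

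Monotone images of surfaces are a classical subject. They were described by Morrey \cite{Mor35} for the disc and by Roberts and Steenrod \cite{RS38} in terms of generalized cactoids and identifications. We claim no novelty for this language or for the device of capping off boundary components. The first part of Corollary \ref{cor_family} is essentially Cassorla's theorem \cite{Cas92}. The last condition of Theorem \ref{trm_unbounded} is in the spirit of Claytor's planarity criterion for Peano spaces \cite{Cla34}.

Section \ref{sec_pre} collects the tools, among them a partition lemma for finite graphs on which both directions of the proof rest. In Section \ref{sec_lim} we find equicontinuous parametrizations and conclude that limits are monotone images. In Section \ref{sec_appr} we construct approximating metrics and complete the proof of the Main Theorem. Section \ref{sec_further} treats arbitrary families and pointed limits.

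\section{Preliminaries}\label{sec_pre}
\subsection{Gromov-Hausdorff Convergence}
Our general reference is \cite[Chapters 7 and 8]{BBI01}. If compact metric spaces $X_n$ converge to $X$, we may regard all of them as subsets of one compact metric space $E$ in which the convergence is Hausdorff convergence (cf.\ \cite[pp.\ 64--65]{Gro81}). In particular, for each $\delta>0$ the spaces $X_n$ have $\delta$-nets of uniformly bounded cardinality.

A \emph{geodesic} is a shortest path. We need the usual approximation of a length space by graphs (cf.\ \cite[Proposition 7.5.5]{BBI01}) in an embedded form.

\begin{lem}\label{lem_graph}
Let $(X,d)$ be a compact length space and $\delta>0$. There is a finite connected simple graph $G\subset X$ whose vertices form a $\delta$-net, whose edges are geodesics of length at most $\delta$, and whose length metric satisfies $d\le d_G\le d+\delta$ on $G$.
\end{lem}
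\begin{proof}
Choose $m\in\N$ with $\diam(X)/m\le\delta/8$, and put $\eta\coloneqq\delta/(20m)$ and $r\coloneqq\diam(X)/m+2\eta$. Take a finite $\eta$-net $A$. We join all pairs of points of $A$ at distance at most $r$ by geodesics, one pair after another.

The union can be kept a finite graph with geodesic edges. Indeed, let $\gamma$ be a new geodesic, and go through the existing edges $e$ in turn. If $\gamma$ meets $e$, replace the part of $\gamma$ between its first and last point on $e$ by the corresponding segment of $e$. At the end $\gamma$ is still a geodesic, and it meets each old edge in finitely many points and segments.

Let $G$ be the resulting graph. For $a,a'\in A$, divide a geodesic from $a$ to $a'$ into $m$ equal parts and move the division points to $A$. This gives $d_G(a,a')\le d(a,a')+2m\eta$. Every point of $G$ has $d_G$-distance at most $r/2$ from $A$. Hence $d_G\le d+2r+2m\eta\le d+\delta$. A subdivision makes $G$ simple.
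\end{proof}

\subsection{Limits of Closed Surfaces}
A 2-point identification of a compact length space carries the quotient metric, which is a length metric inducing the quotient topology. With this metric it is called a \emph{metric 2-point identification}. We quote two results.

\begin{trm}[Dott {\cite[Main Theorem and pp.\ 13, 15]{Dot24a}}]\label{trm_closed}
Let $\Sigma$ be a closed surface. A compact length space is a limit of $\Sigma$ if and only if it arises by $k$ successive metric 2-point identifications from a generalized cactoid $Y$ with a length metric, where $(Y,k)$ is subordinate to $\Sigma$.
\end{trm}

\begin{trm}[Bing {\cite[p.\ 1109]{Bin49}}]\label{trm_bing}
The topology of a Peano space is induced by a length metric.
\end{trm}

\subsection{Monotone Maps}
The following facts are standard (cf.\ \cite{Why42}). Preimages of connected sets under monotone maps are connected, so compositions of monotone maps are monotone. Monotone images of surfaces are Peano spaces.

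Let $K$ be a closed subset of a closed surface $\Sigma$ and let $f\colon K\to X$ be monotone. Collapsing each fiber of $f$ to a point gives a compact metrizable space $\Sigma\cup_fX$. It is a monotone image of $\Sigma$ and contains $X$ as a closed subspace. The complement of $X$ is homeomorphic to $\Sigma\setminus K$.

A surface $N$ is a monotone image of each connected sum $N\#N'$, since we can collapse the second summand. This has the following consequence.

\begin{lem}\label{lem_sub}
Let $N$ be a subsurface of a closed surface $\Sigma$ with $b'\le b$ boundary components. Then $N$ is a monotone image of $\Sigma_b$.
\end{lem}
\begin{proof}
Let $\widehat N$ be the closed surface obtained by capping off $N$ with discs. If all components of $\Sigma\setminus N$ are discs, then $\widehat N\cong\Sigma$. Otherwise $\chi(\widehat N)>\chi(\Sigma)$. Moreover $\widehat N$ is orientable if $\Sigma$ is. In every case the classification of surfaces gives a closed surface $\Sigma'$ with $\Sigma\cong\widehat N\#\Sigma'$. Hence $\Sigma_b\cong N\#\Sigma'_{b-b'}$.
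\end{proof}

\subsection{Graphs and Tilings}
A set of vertices of a graph is \emph{connected} if it induces a connected subgraph. If a finite graph embeds into a closed surface $\Sigma$, so do its minors. If $K_{3,m}$ embeds into $\Sigma$, then Euler's formula gives $m\le 2c(\Sigma)+2$ (cf.\ \cite{MT01}).

The next lemma turns overlapping small connected sets into disjoint ones. It plays the role of a discrete version of Bing's partitioning theorem \cite{Bin49}. The point is that $\delta$ does not depend on the graph.

\begin{lem}\label{lem_forest}
Let $(E,d)$ be a compact metric space and $\eps>0$. There is $\delta\in(0,\eps]$ with the following property. Let $\Gamma$ be a finite graph with vertex set $V$, let $\psi\colon V\to E$ be a map and let $R\subset V$. Suppose that every $x\in V$ is joined to $R$ by a path $P_x$ whose vertices have a $\psi$-image of diameter at most $\delta$. Then $V$ has a partition into connected sets $B_r\ni r$, $r\in R$, such that $d(\psi(x),\psi(r))\le\eps$ for all $x\in B_r$.
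\end{lem}
\begin{proof}
Let $a_1,\dots,a_m$ be an $\eps/4$-net of $E$ and put $\delta\coloneqq\eps/(6\cdot4^m)$. Define $F\colon V\to\R^m$ by $F_i(x)\coloneqq d(a_i,\psi(x))$. In the maximum norm,
\[
\|F(x)-F(y)\|\le d(\psi(x),\psi(y))\le\|F(x)-F(y)\|+\eps/2.
\]
Put $z(x)\coloneqq(\lfloor F_i(x)/\delta\rfloor)_i\in\Z^m$, and call its residue class modulo $4$ the color of $x$. Number the colors from $1$ to $4^m$. Let $W_j$ be the subgraph formed by the paths $P_x$ for which $x$ has color $j$.

If $x$ and $y$ have the same color and $P_x$ meets $P_y$, then $\|F(x)-F(y)\|\le2\delta$, and therefore $z(x)=z(y)$. So all paths that make up one component of $W_j$ start at vertices with the same value of $z$. It follows that the $F$-image of each component of $W_j$ has diameter at most $3\delta$. Also, each component meets $R$.

Put $R_0\coloneqq R$, and let $R_j$ consist of $R_{j-1}$ and the vertices of $W_j$. To each $x\in R_j\setminus R_{j-1}$ we assign a parent, namely the next vertex on a shortest path in $W_j$ from $x$ to $R_{j-1}$. Starting at any $x\in V$ and passing to parents, we reach a vertex $r(x)\in R$. Along the way the index $j$ does not increase, and the steps with index $j$ lie in one component of $W_j$. Hence $\|F(x)-F(r(x))\|\le3\delta\cdot4^m=\eps/2$. The fibers of $x\mapsto r(x)$ form the required partition.
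\end{proof}

Let $S$ be a triangulated surface. The \emph{dual cell} of a vertex is its closed star in the barycentric subdivision. Two dual cells meet exactly if their vertices are adjacent, and then they meet in an arc. A point lies in at most three dual cells, and a point of $\partial S$ in at most two. Therefore each component of a union of dual cells is a subsurface.

A \emph{tiling} of $S$ is obtained by choosing a triangulation and a partition of its vertices into connected sets. The \emph{tiles} are the corresponding unions of dual cells.

\begin{lem}\label{lem_tilings}
Let $S$ be a surface and $M\in\N$. Up to homeomorphisms of $S$ there are only finitely many tilings of $S$ with at most $M$ tiles.
\end{lem}
\begin{proof}
Let $Q_1,\dots,Q_m$ be the tiles and $H\coloneqq\bigcup_i\partial Q_i$. Then $H$ is a disjoint union of circles and of a graph all of whose vertices have degree three. If $t$ is the number of these vertices, then $\chi(H)=-t/2$. Since $\chi(\partial Q_i)=0$, we have $\chi(S)=\chi(H)+\sum_i\chi(Q_i)$, that is,
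\[
\frac t2+\sum_{i=1}^mc(Q_i)=2m-\chi(S).
\]
All terms on the left are non-negative. So $t$ and the numbers $c(Q_i)$ are bounded in terms of $S$ and $M$. The same then holds for the number of circles in $H$.

Divide each edge and each circle of $H$ into three edges. Each tile is now a surface from a finite list, and its boundary is triangulated with a bounded number of edges. This triangulation extends to one of the tile that has bounded size and contains the boundary as a full subcomplex. We obtain a triangulation of $S$ of bounded size in which all tiles are subcomplexes. There are finitely many such configurations up to simplicial isomorphism.
\end{proof}

\section{The Limit Spaces}\label{sec_lim}
In this section we obtain monotone maps from convergent sequences of surfaces.

\subsection{Equicontinuous Parametrizations}
We begin with an Arzel\`a-Ascoli theorem modulo homeomorphisms. Its hypothesis is a uniform form of Sierpi\'nski's property S (cf.\ \cite{Why42}).

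\begin{prop}\label{prop_ascoli}
Let $S$ be a surface, $E$ a compact metric space and $\varphi_n\colon S\to E$ a sequence of continuous maps. Suppose that for every $\delta>0$ there is $M(\delta)$ such that, for every $n$, the surface $S$ is covered by at most $M(\delta)$ connected sets $C$ with $\diam\varphi_n(C)\le\delta$. Then along a subsequence there are homeomorphisms $h_n$ of $S$ such that $\varphi_n\circ h_n$ converges uniformly.
\end{prop}
\begin{proof}
Put $\eps_1\coloneqq1$. Given $\eps_k$, let $\delta_k\le\eps_k$ be the constant of Lemma \ref{lem_forest}, and put $\eps_{k+1}\coloneqq\delta_k/9$ and $M_k\coloneqq M(\delta_k/3)$.

Fix $n$, and call $\diam\varphi_n(A)$ the size of a set $A\subset S$. We construct tilings $\mathcal P_{n,k}$ for $k=n+1,n,\dots,1$ whose tiles have size at most $3\eps_k$. For $k\le n$ the tiling $\mathcal P_{n,k}$ will have at most $M_k$ tiles, each a union of tiles of $\mathcal P_{n,k+1}$.

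Let $\mathcal P_{n,n+1}$ consist of the dual cells of a sufficiently fine triangulation. Suppose that $\mathcal P_{n,k+1}$ is given. Let $\Gamma$ be the intersection graph of its tiles, and choose $\psi(Q)\in\varphi_n(Q)$ for every tile $Q$. Cover $S$ by at most $M_k$ non-empty connected sets of size at most $\delta_k/3$. The tiles that meet one of these sets form a connected set in $\Gamma$ whose $\psi$-image has diameter at most $\delta_k/3+6\eps_{k+1}=\delta_k$. Form $R$ by picking one tile from each of these connected sets. Now apply Lemma \ref{lem_forest} and merge the tiles within each class $B_r$. The result is a tiling $\mathcal P_{n,k}$ with at most $M_k$ tiles, each of size at most $2\eps_k+6\eps_{k+1}\le3\eps_k$.

By Lemma \ref{lem_tilings}, for fixed $k$ the chains $(\mathcal P_{n,1},\dots,\mathcal P_{n,k})$ with $n\ge k$ fall into finitely many classes under homeomorphisms of $S$. We pass to a diagonal subsequence and renumber it. Then for every $n$ there is a homeomorphism $g_n$ of $S$ that carries $\mathcal P_{n,k}$ to $\mathcal P_{n+1,k}$ for all $k\le n$. Put $h_1\coloneqq\mathrm{id}$ and $h_{n+1}\coloneqq g_n\circ h_n$. The tiling $\mathcal Q_k\coloneqq h_n^{-1}(\mathcal P_{n,k})$ does not depend on $n\ge k$.

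Fix a metric on $S$. For each $k$ there is $\eta_k>0$ such that any two points at distance less than $\eta_k$ lie in intersecting tiles of $\mathcal Q_k$. For all $n\ge k$ their images under $\varphi_n\circ h_n$ have distance at most $6\eps_k$. Since $\eps_k\to0$, the maps $\varphi_n\circ h_n$ are equicontinuous. The Arzel\`a-Ascoli theorem finishes the proof.
\end{proof}

\begin{lem}\label{lem_monotone}
Let $S$ be a surface, $E$ a compact metric space, and let continuous maps $\varphi_n\colon S\to E$ converge uniformly to $\varphi$. Suppose that $\varphi_n$ maps a compact set $K_n$ homeomorphically onto a length space $X_n\subset E$. If $K_n\to K$ and $X_n\to X$ in the Hausdorff sense, then $\varphi$ restricts to a monotone map $K\to X$.
\end{lem}
\begin{proof}
Uniform convergence gives $\varphi(K)=X$. Let $u,v\in K$ have the same image $x$, and choose $u_n,v_n\in K_n$ converging to $u,v$. A geodesic in $X_n$ from $\varphi_n(u_n)$ to $\varphi_n(v_n)$ has length tending to zero. Its preimage in $K_n$ is a continuum. A subsequence of these continua converges to a continuum in $K\cap\varphi^{-1}(x)$ that contains $u$ and $v$.
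\end{proof}

\begin{proof}[Proof of Theorem \ref{trm_uniform} (Part I)]
Place the spaces $X_n$ and $X$ in a common compact space $E$, and choose homeomorphisms $\varphi_n\colon S\to X_n$. Balls in $X_n$ are connected, and the number of balls of a given radius needed to cover $X_n$ is bounded. So Proposition \ref{prop_ascoli} applies. By Lemma \ref{lem_monotone} with $K_n=S$, the uniform limit is a monotone map onto $X$. This proves the first statement.
\end{proof}

\subsection{Unboundedly Many Boundary Components}
If the number of boundary components varies, we fill in the holes by cones. A bound on the genus is enough to keep the cones under control.

\begin{prop}\label{prop_holes}
Let $\Sigma$ be a closed surface, and let length spaces $X_n$ homeomorphic to $\Sigma_{b_n}$ converge to $X$. Then $X$ embeds topologically into a monotone image of $\Sigma$.
\end{prop}
\begin{proof}
Embed the common ambient space isometrically into a Banach space, and let $E$ be its closed convex hull. This is a compact set. Identify $X_n$ with a subsurface $K_n\subset\Sigma$ whose complement is the interior of $b_n$ disjoint closed discs, called holes. Let $\varphi_n\colon K_n\to X_n\subset E$ be the identification. We regard each hole as the unit disc in $\mathbb C$ and extend $\varphi_n$ over it by
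\[
\varphi_n(rz)\coloneqq r\varphi_n(z)+(1-r)\varphi_n(1),\qquad |z|=1,\quad 0\le r\le1.
\]
We check the hypothesis of Proposition \ref{prop_ascoli}. All diameters refer to images under $\varphi_n$. Let $\delta>0$, and cover $X_n$ by at most $M$ open balls of radius $\delta/10$, with $M$ independent of $n$.

We claim that $\partial K_n$ contains at most $M'\coloneqq(2c(\Sigma)+2)M^3$ pairwise disjoint arcs of diameter at least $\delta$. Such an arc contains three points with mutual distances at least $\delta/2$. So it meets three pairwise disjoint balls of the cover. Suppose that $m$ disjoint arcs meet the same three disjoint balls. For each arc choose one point in each ball, and join these three points by a tripod in the adjacent hole, inside the convex hull of the arc. The tripods are pairwise disjoint. In each ball, join the $m$ chosen points by a finite tree. Contracting the three trees shows that $K_{3,m}$ embeds into $\Sigma$. Hence $m\le2c(\Sigma)+2$, which proves the claim.

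In particular, at most $M'$ holes have a boundary of diameter at least $\delta$. Go around such a boundary and cut off consecutive arcs of diameter exactly $\delta$ for as long as possible. Among $s$ such arcs, $\lfloor s/2\rfloor$ are pairwise disjoint. So the boundary is a union of at most $2M'+2$ arcs of diameter at most $\delta$. By subdividing the range of $r$, we cut the sector over each arc into at most $\diam(E)/\delta+1$ connected sets of diameter at most $2\delta$.

Every other hole has diameter less than $\delta$, because its image lies in the convex hull of the image of its boundary. We add it to one of the balls that meet its boundary. The enlarged balls are connected and have diameter at most $3\delta$. Altogether $\Sigma$ is covered by connected sets of diameter at most $3\delta$, and their number is bounded independently of $n$.

By Proposition \ref{prop_ascoli} we may assume that $\varphi_n\circ h_n$ converges uniformly, for suitable homeomorphisms $h_n$ of $\Sigma$. We may also assume that $h_n^{-1}(K_n)$ converges to a compact set $K$. Lemma \ref{lem_monotone} gives a monotone map $f\colon K\to X$, and $X$ embeds into $\Sigma\cup_fX$.
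\end{proof}

\section{Approximation of Monotone Images}\label{sec_appr}
We now turn to the converse direction and construct metrics on a given surface.

\subsection{Construction of the Metrics}
For a subset $C$ of a triangulated surface, let $[C]$ be the set of vertices of the closed triangles that meet $C$. If $C$ is connected, then $[C]$ is connected in the 1-skeleton. We first lift graphs to the surface.

\begin{lem}\label{lem_lift}
Let $f\colon S\to E$ be a continuous map from a surface to a metric space. Let $G\subset E$ be a finite simple graph over whose points the fibers of $f$ are non-empty and connected. Then the 1-skeleton of every sufficiently fine triangulation of $S$ contains disjoint connected vertex sets $A_v$, indexed by the vertices of $G$, such that:
\begin{itemize}
\item[1)] If $u$ and $v$ are adjacent in $G$, then an edge joins $A_u$ to $A_v$. In particular $G$ is a minor of the 1-skeleton.
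\item[2)] $[f^{-1}(v)]\subset A_v\subset[f^{-1}(\mathrm{st}(v))]$, where $\mathrm{st}(v)$ is the closed star of $v$ in $G$.
\end{itemize}
\end{lem}
\begin{proof}
Cut every edge $e$ into three closed arcs, and let $C_e$ be the middle one. Let $C_v$ be the union of $v$ and the arcs containing $v$. The preimages of these sets are continua. Put $D_e\coloneqq[f^{-1}(C_e)]$ and $D_v\coloneqq[f^{-1}(C_v)]$. For a fine triangulation, two of these connected vertex sets meet exactly if the corresponding subsets of $G$ meet. For each edge $e=uv$, take a shortest path within $D_e$ from $D_u$ to $D_v$, and add its inner vertices to one of the two sets. The enlarged sets $D_v$ are as required.
\end{proof}

The next result allows the map to leave $X$ slightly. We will need this when we delete cells.

\begin{prop}\label{prop_metric}
Let $(E,d)$ be a compact metric space, $X\subset E$ a compact subset on which $d$ is a length metric, and $\eps>0$. There is $\delta>0$ with the following property. Let $S$ be a surface and $f\colon S\to E$ a continuous map such that:
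\begin{itemize}
\item[a)] The fibers of $f$ over the points of $X$ are non-empty and connected.
\item[b)] Every point of $S$ lies in a connected set $C$ that meets $f^{-1}(X)$ and satisfies $\diam f(C)\le\delta$.
\end{itemize}
Then $S$ carries a polyhedral length metric $\rho$ with
\[
|\rho(x,y)-d(f(x),f(y))|\le30\eps\quad\text{for all }x,y\in S,
\]
and the Gromov-Hausdorff distance between $(S,\rho)$ and $X$ is at most $16\eps$.
\end{prop}
\begin{proof}
Let $4\delta\le\eps$ be the constant of Lemma \ref{lem_forest} for $E$ and $\eps$. Take $G\subset X$ as in Lemma \ref{lem_graph} for this $\delta$. Triangulate $S$ so finely that Lemma \ref{lem_lift} applies and the image of each triangle has diameter at most $\delta$. Let $\Gamma$ be the 1-skeleton and $R\coloneqq\bigcup_vA_v$. Every point of $f(A_v)$ has distance at most $2\delta$ from $v$.

\emph{Step 1: Labels.} Let $t$ be a vertex of $\Gamma$ and let $C\ni t$ be as in b). Join a point of $f(C)\cap X$ to a vertex $v$ of $G$ by a geodesic $\gamma\subset X$ of length at most $\delta$. By a) the set $C\cup f^{-1}(\gamma)$ is connected. So $[C\cup f^{-1}(\gamma)]$ is a connected vertex set. It contains $t$, it meets $A_v$, and its image has diameter at most $4\delta$. Hence Lemma \ref{lem_forest} applies with $\psi=f$ and gives a partition $(B_r)_{r\in R}$.

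Put $\lambda(t)\coloneqq v$ if $t\in B_r$ and $r\in A_v$. The sets $\lambda^{-1}(v)$ are connected and contain $A_v$. Moreover
\begin{equation}\label{eq_label}
d(f(t),\lambda(t))\le\eps+2\delta\le2\eps.
\end{equation}

\emph{Step 2: The metric on the 1-skeleton.} Let $\eta$ be $\eps$ divided by the number of edges of $\Gamma$. Give the edge $st$ the length $d(\lambda(s),\lambda(t))+\eta$. By \eqref{eq_label} this is at most $6\eps$. We claim that the resulting length metric $d_\Gamma$ satisfies
\begin{equation}\label{eq_skeleton}
d(\lambda(s),\lambda(t))\le d_\Gamma(s,t)\le d(\lambda(s),\lambda(t))+2\eps
\end{equation}
for all vertices $s,t$. The left estimate is the triangle inequality. For the right one, let $v_0,\dots,v_l$ be the vertices of a shortest path in $G$ from $\lambda(s)$ to $\lambda(t)$. There is a simple path in $\Gamma$ from $s$ to $t$ that runs through the sets $\lambda^{-1}(v_0),\dots,\lambda^{-1}(v_l)$ in this order. Its length is at most $d_G(\lambda(s),\lambda(t))+\eps$, and $d_G\le d+\delta$.

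\emph{Step 3: The triangles.} The three edge lengths of a triangle satisfy the strict triangle inequality. Let $\Delta$ be the Euclidean triangle with these side lengths. We identify the given triangle, compatibly with its edges, with the polyhedral disc
\[
(\partial\Delta\times[0,5\eps])\cup(\Delta\times\{5\eps\}).
\]
Gluing these discs gives a polyhedral length metric $\rho$ on $S$.

Consider a path in one disc between two of its boundary points. If it avoids the top face, its projection to the boundary is not longer. If it meets the top face, its length is at least $10\eps$, which exceeds half the perimeter of $\Delta$. So the discs create no shortcuts, and $\rho=d_\Gamma$ on $\Gamma$.

Every point has $\rho$-distance at most $11\eps$ from a vertex of its triangle. With \eqref{eq_label} and \eqref{eq_skeleton} we get
\[
|\rho(x,y)-d(f(x),f(y))|\le22\eps+2\eps+4\eps+2\delta\le30\eps.
\]
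Finally, by a) and b) the pairs $(x,x')\in S\times X$ with $d(f(x),x')\le\delta$ form a correspondence. Its distortion is at most $32\eps$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{trm_uniform} (Part II)]
Apply Proposition \ref{prop_metric} with $E=X$ and $\eps=1/n$. Condition b) holds with single points as the sets $C$.
\end{proof}

Theorem \ref{trm_uniform} shows that a compact length space is a limit of $S$ exactly if it is a monotone image of $S$. Together with Theorems \ref{trm_closed} and \ref{trm_bing} this gives the following form of the description by Roberts and Steenrod.

\begin{cor}\label{cor_closed}
Up to homeomorphism, the monotone images of a closed surface $\Sigma$ are the spaces that arise from a generalized cactoid $Y$ by $k$ successive 2-point identifications, where $(Y,k)$ is subordinate to $\Sigma$.
\end{cor}

\subsection{Deleting Cells}
The preimage of an open cell under a monotone map need not be a cell. Nevertheless each deleted cell costs only one boundary component.

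\begin{lem}\label{lem_cells}
Let $\Sigma$ be a closed surface with a Riemannian metric and let $f\colon\Sigma\to Z$ be monotone. Let $U_1,\dots,U_m\subset Z$ be disjoint open cells such that $X\coloneqq Z\setminus\bigcup_iU_i$ is non-empty and connected. Put $K\coloneqq f^{-1}(X)$. For every $\eta>0$ there is a subsurface $N\supset K$ with $m$ boundary components such that every point of $N$ is joined to $K$ by a path in $N$ of diameter at most $2\eta$.
\end{lem}
\begin{proof}
The set $K$ is a continuum, and the open sets $V_i\coloneqq f^{-1}(U_i)$ are the components of its complement. Choose a non-empty continuum $L_i\subset V_i$ that contains all points of $V_i$ at distance at least $\eta$ from $K$. We take it so large that it also contains loops whose classes span the image of $H_1(V_i;\Z_2)$ in the finite-dimensional space $H_1(\Sigma;\Z_2)$.

Triangulate $\Sigma$ so finely that the dual cells have diameter at most $\eta$ and none of them meets both $K$ and some $L_i$. Let $N_0$ be the union of the dual cells that meet $K$, and let $W$ be the union of the others. Let $W_i$ be the component of $W$ containing $L_i$. It is a subsurface that lies in $V_i$ and contains $L_i$ in its interior. Let $N$ be the union of all dual cells not contained in any $W_i$. Then $N$ is a compact 2-manifold whose boundary is the disjoint union of the non-empty sets $\partial W_i$.

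A point of $N_0$ is joined to $K$ within one dual cell. A point $x\in N\setminus N_0$ lies in no $L_i$, so a shortest path from $x$ to $K$ has length less than $\eta$. Until it first meets $N_0$, this path stays in the component of $W$ containing $x$, and hence in $N$. We continue it to $K$ within one dual cell. This gives the required paths and shows that $N$ is connected.

It remains to prove that $\partial W_i$ is connected. Choose a closed disc $D\subset U_i$ containing $f(W_i)$ such that $U_i\setminus D$ is connected. Then $O\coloneqq f^{-1}(U_i\setminus D)$ is open and connected, and $O\subset V_i\cap N$. A path in $N$ from a point of $V_i\cap N$ to $K$ stays in $V_i$ until it first reaches $K$. Shortly before that it lies outside the compact set $f^{-1}(D)$, and hence in $O$. Therefore $V_i\cap N$ is path-connected.

Suppose that $\partial W_i$ has two different components $J$ and $J'$. Join them by a path through the interior of $W_i$, and return by a path through the interior of $V_i\cap N$. This gives a loop in $V_i$ whose intersection number with $J$ is $1$ modulo $2$. But its class in $H_1(\Sigma;\Z_2)$ is represented by a cycle in $L_i$, and $L_i$ is disjoint from $J$. This is a contradiction.
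\end{proof}

\begin{proof}[Proof of the Main Theorem]
Statements 1) and 2) are equivalent by Theorem \ref{trm_uniform}.

\emph{2) implies 3).} Let $f\colon\Sigma_b\to X$ be monotone. The space $Z\coloneqq\Sigma\cup_fX$ is a monotone image of $\Sigma$, and $Z\setminus X$ consists of $b$ disjoint open cells $U_i$. By Corollary \ref{cor_closed} there are a pair $(Y,k)$ subordinate to $\Sigma$ and a quotient map $q\colon Y\to Z$ composed of $k$ 2-point identifications.

Suppose that $z\in Z$ has several preimages. None of them is isolated in $Y$, because $Y$ is connected. Hence all sufficiently small neighborhoods of $z$ become disconnected when $z$ is removed. So $z$ lies in no $U_i$. It follows that the sets $q^{-1}(U_i)$ are disjoint open cells in $Y$, and that $X$ arises from their complement by the same $k$ identifications.

\emph{3) implies 1).} Make the $k$ identifications in the whole space $Y$, and call the result $Z$. Then $X$ is homeomorphic to the complement of at most $b$ disjoint open cells in $Z$, and we identify it with this set. By Corollary \ref{cor_closed} there is a monotone map $f\colon\Sigma\to Z$. A compatible metric on a closed subset of a metrizable space extends to a compatible metric on the whole space \cite{Hau30}. So we may extend the given length metric of $X$ to a metric on $Z$.

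Let $\eps>0$, and let $\delta$ be given by Proposition \ref{prop_metric} for $E=Z$. Fix a Riemannian metric on $\Sigma$. Choose $\eta$ such that $f$ maps sets of diameter at most $2\eta$ to sets of diameter at most $\delta$. Take $N$ as in Lemma \ref{lem_cells}. By Lemma \ref{lem_sub} there is a monotone map $\pi\colon\Sigma_b\to N$. The restriction $f|_N$ satisfies conditions a) and b) of Proposition \ref{prop_metric}. Since preimages of connected sets under $\pi$ are connected, so does $f\circ\pi$. Hence $\Sigma_b$ carries a length metric at Gromov-Hausdorff distance at most $16\eps$ from $X$.
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor_euler}]
A sequence of surfaces of connectivity number $c$ has a subsequence of one type $\Sigma_b$ with $c(\Sigma)+b=c$. So the Main Theorem shows that the condition is necessary. Conversely, let $Y$, $m$ and $k$ be given. Choose $\Sigma$ with $c(\Sigma)=c(Y)+2k$ that is orientable exactly if $Y$ is. Then $(Y,k)$ is subordinate to $\Sigma$, and the Main Theorem applies with $b\coloneqq c-c(\Sigma)\ge m$.
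\end{proof}

\begin{expl}\label{ex_theta}
A theta graph is the complement of three open cells in the sphere. With any length metric it is therefore a limit of the pair of pants, for which $c=3$.

The Main Theorem of \cite{Dot24b} uses cactoids with boundary in place of deleted cells. It bounds their connectivity number by $c+k_0-2k$, where $k_0$ of the $k$ identifications glue boundary points. For the theta graph the cactoid contains no surface, so it is a tree, and $k\ge2$. Read literally, the definitions there give a tree empty boundary. Then $k_0=0$, and the bound requires $c\ge4$. So that statement needs an additional convention for boundary components that collapse onto trees. Corollary \ref{cor_euler} covers this case without one.
\end{expl}

\section{Arbitrary Families and Pointed Limits}\label{sec_further}
\subsection{Arbitrary Families}
\begin{proof}[Proof of Theorem \ref{trm_unbounded}]
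Clearly 2) implies 1). By Proposition \ref{prop_holes} and Corollary \ref{cor_closed}, 1) implies 3).

Assume 3). By Corollary \ref{cor_closed} the space $X$ lies in a monotone image of $\Sigma$. Let $G\subset X$ be a finite graph, subdivided so that it is simple. By Lemma \ref{lem_lift} it is a minor of the 1-skeleton of a triangulation of $\Sigma$. This gives 4).

Assume 4). Let $\delta>0$, and take $G\subset X$ as in Lemma \ref{lem_graph}. The Gromov-Hausdorff distance between $(G,d_G)$ and $X$ is at most $2\delta$. Embed $G$ piecewise linearly into $\Sigma$. It has a neighborhood $N$ that consists of a disc for each vertex and a band for each edge. Collapsing the discs to points and the bands to arcs gives a monotone map $N\to G$. By Lemma \ref{lem_sub} and Theorem \ref{trm_uniform}, the space $(G,d_G)$ is a limit of $\Sigma_b$ for all large $b$. So for all large $b$ there is a length metric on $\Sigma_b$ within distance $3\delta$ of $X$. As $\delta$ was arbitrary, 2) follows.
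\end{proof}

\begin{expl}\label{ex_pants}
The torus with one hole and the pair of pants are both orientable and have the same Euler characteristic. The first contains $K_5$. Hence no length metric turns it into a limit of the second, or of any sequence of planar surfaces.
\end{expl}

\begin{proof}[Proof of Corollary \ref{cor_family}]
1) Limits of compact length spaces are length spaces. By Lemma \ref{lem_graph} it suffices to show that $\mathcal C$ contains every finite connected metric graph $G$. Replace the vertices of $G$ by spheres with holes and the edges by tubes. This gives a closed orientable surface $\Sigma$ and a monotone map $\Sigma\to G$. A member of $\mathcal F$ of Euler genus greater than $c(\Sigma)$ has $\Sigma$ as a connected summand. So it maps monotonically onto $G$, and Theorem \ref{trm_uniform} applies.

2) A sequence in $\mathcal F$ has a subsequence of the form $\Sigma_{b_n}$, where $b_n$ is constant or tends to infinity. The classes $\mathcal L(\Sigma,b)$ increase with $b\in\N_0\cup\{\infty\}$. Hence $\mathcal C$ lies in the stated union. The reverse inclusion is clear where the supremum is finite. Where it is infinite, it follows from statement 2) of Theorem \ref{trm_unbounded}.
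\end{proof}

\subsection{Pointed Limits}
\begin{proof}[Proof of Theorem \ref{trm_pointed}]
Let $(X_n,d_n,p_n)$ be length spaces homeomorphic to $S$ that converge to the proper space $(X,d,p)$. Let $d_n'$ be the length metric obtained by weighting arc length with $e^{-d_n(p_n,\cdot)}$. It induces the same topology and satisfies $d_n'\le d_n$. Moreover
\begin{gather}
d_n'(p_n,x)=1-e^{-d_n(p_n,x)},\label{eq_radial}\\
d_n'(x,y)\ge e^{-r-1}\min\{d_n(x,y),1\}\quad\text{if }d_n(p_n,x)\le r.\label{eq_local}
\end{gather}
Every point has $d_n'$-distance at most $e^{-r}$ from the closed $d_n$-ball of radius $r$ around $p_n$. For each $r$ these balls are uniformly totally bounded. By Gromov's compactness theorem we may therefore assume that $(X_n,d_n')$ converges to a compact space $Z$, which is a limit of $S$.

Realize $X$ and $Z$ as ultralimits along one non-principal ultrafilter. The identity maps of the sets $X_n$ induce a 1-Lipschitz map $j\colon X\to Z$. By \eqref{eq_radial} its image is the open unit ball around $j(p)$. By \eqref{eq_local} it is a homeomorphism onto its image.

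Conversely, let the pointed proper length space $(X,d,p)$ be embedded topologically as an open subset of a limit $Z$ of $S$. For $r>0$ let $B\subset X$ be the open $d$-ball of radius $r$ around $p$. Its closure in $X$ is compact, and hence closed in $Z$. For a path $\gamma$ in $Z$, let $\ell(\gamma)$ be the sum of the $d$-lengths of $\gamma$ on the components of $\gamma^{-1}(B)$. Let $d_r(x,y)$ be the infimum of $\ell$ over all paths from $x$ to $y$.

On $X$ we have $d_r\le d$. A point outside $X$ has a path-connected neighborhood disjoint from $B$, and there $d_r$ vanishes. Since $Z$ is connected, $d_r$ is a finite continuous pseudometric. The associated metric space $Z_r$ is compact. It is a length space, because a path $\gamma$ projects to a path of length at most $\ell(\gamma)$.

If $d_r(x,y)=0$, take paths from $x$ to $y$ along which $\ell$ tends to zero. A subsequence of their images converges to a continuum that contains $x$ and $y$ and on which $d_r(x,\cdot)$ vanishes. So the projection $Z\to Z_r$ is monotone. By Theorem \ref{trm_uniform}, $Z$ is a monotone image of $S$, and consequently $Z_r$ is a limit of $S$.

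Finally, a path from $x\in B$ to the complement of $B$ satisfies $\ell\ge r-d(p,x)$. Therefore the open balls of radius $r/2$ around $p$ in $X$ and in $Z_r$ are isometric. Thus $(Z_r,p)\to(X,p)$ as $r\to\infty$, and a diagonal argument completes the proof.
\end{proof}

\end{document}
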